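\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ha}{\widehat}
\newcommand{\til}{\widetilde}
\newcommand{\ulin}{\underline}
\DeclareMathOperator{\mA}{m}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Imm}{Im}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Winding at multi-strand points: the Wieland--Wilson formula\\ for multiple SLE and percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
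\maketitle

\begin{abstract}
Suppose that $k$ strands of an SLE$_\kappa$-type curve come together at a point, and that $j$ adjacent pairs are conditioned not to touch. Wieland and Wilson conjectured that the winding angle between the scales $r$ and $1$ has variance asymptotic to $\kappa K^{-2}\log(1/r)$, where $K=k+j\max\{0,\frac\kappa2-2\}$. We prove this for the $k=2N$ strands of an $N$-SLE$_\kappa$, for all $\kappa\in(0,8)$, $N\ge1$ and $0\le j\le k$. We also obtain a central limit theorem, and the Laplace transform of the winding up to constants. We then prove the lattice form of the conjecture for critical site percolation on the triangular lattice: for every polychromatic sequence of $K$ arms reaching distance $R$, the winding is asymptotically normal with variance $6K^{-2}\log R$. The proof grows all strands at once along a time curve of the kind introduced by Zhan. The winding is then an additive functional of a one-dimensional diffusion, and the remaining coordinates form a time-changed Wright--Fisher diffusion.
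\end{abstract}

\section{Introduction}
The Schramm--Loewner evolutions SLE$_\kappa$ (\cite{Sch}) are the conformally invariant random curves that describe, provably or conjecturally, the interfaces of critical planar lattice models; see \cite{Law} for background. One way to read $\kappa$ from such a curve is to measure how much it winds. A radial SLE$_\kappa$ stopped at distance $r$ from its target has turned around the target by an angle of variance about $\kappa\log(1/r)$ (\cite{Sch}; compare \cite{DSal}).

Near other points a curve winds less, because several strands have to turn together. In 2003, Wieland and Wilson (\cite{WW}) measured this effect on Fortuin--Kasteleyn contours. They conjectured that, if $k$ strands come together and $j$ adjacent pairs are conditioned not to touch, then the variance is asymptotic to
\begin{equation}\label{WW}
\frac{\kappa}{(k+j\max\{0,\kappa/2-2\})^2}\,\log(1/r).
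\end{equation}

Duplantier and Binder (\cite{DB}) derived (\ref{WW}) by non-rigorous Coulomb gas and quantum gravity methods. Rigorous results of this type are available for branches of the uniform spanning tree (\cite{Ken,BLLP}), and for curves that are constructed so as to meet at a given point, such as flow lines (\cite{MS4}) and multiradial SLE with $\kappa\le4$ (\cite{HL,HPW}; see also \cite{HWY}). For percolation, Yao proved a central limit theorem for alternating arms with an unidentified variance (\cite{Yao1}), confirming a prediction in \cite{BN}. He later identified the variance for two arms (\cite{Yao2}). We know of no earlier proof that covers the non-touching conditioning, or percolation with three or more arms.

An $N$-SLE$_\kappa$ in the unit disc $\D$ consists of $N$ non-crossing random curves that join $k=2N$ boundary points $e^{iw_1},\dots,e^{iw_k}$ according to a given link pattern. Each curve, given the others, is a chordal SLE$_\kappa$ in a complementary component. The \emph{strand} $\eta_j$ is the curve with endpoint $e^{iw_j}$, oriented away from that point. Fix
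$$v_1<w_1<v_2<\cdots<v_k<w_k<v_{k+1}:=v_1+2\pi$$
and a set $J\subset\{1,\dots,k\}$. Let $E_r$ be the event that
\begin{itemize}
\item[(a)] every strand reaches $B_r:=\{|z|\le r\}$, and
\item[(b)] for each $l\in J$, some path in $\D$ from $e^{iv_l}$ to $0$ avoids all the strands stopped at $B_r$.
\end{itemize}
Condition (b) says that the two strands next to $e^{iv_l}$ do not touch across the sector between them, and that neither lands on $\TT=\pa\D$ beyond $e^{iv_l}$. On $E_r$, let $\theta_r$ be the increment of $\arg\eta_1$ up to the hitting time of $B_r$. Using another strand would change $\theta_r$ by at most $2\pi$.

Our first theorem proves (\ref{WW}) in this setting.

\begin{Theorem}\label{thm1}
Let $\kappa\in(0,8)$ and $N\ge1$, and put
$$K=k+|J|\max\Big\{0,\frac\kappa2-2\Big\},\qquad \alpha=\frac{4K^2-(\kappa-4)^2}{8\kappa}.$$
As $r\to0^+$, the conditional law of $\theta_r/\sqrt{\log(1/r)}$ given $E_r$ converges, with all moments, to the centered normal law of variance $\kappa/K^2$. In particular,
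$$\Var[\theta_r\,|\,E_r]=\Big(\frac{\kappa}{K^2}+o(1)\Big)\log\frac1r .$$
Moreover, for every $s_0>0$,
\begin{equation}\label{laplace}
\EE[e^{s\theta_r};E_r]\asymp r^{\alpha-\frac{\kappa s^2}{2K^2}},\qquad |s|\le s_0,\quad r\to0^+,
\end{equation}
where the implicit constants do not depend on $r$ or $s$.
\end{Theorem}

The second theorem concerns critical site percolation on the triangular lattice, viewed as a black and white coloring of hexagons. Let $\Lambda_\rho$ be the set of hexagons with centers in $B_\rho$, and let $A(\rho,R)=\Lambda_R\setminus\Lambda_\rho$. An \emph{arm} is a monochromatic self-avoiding path crossing the annulus. For a color sequence $\sigma$, let $\A_\sigma(\rho,R)$ be the event that $A(\rho,R)$ has disjoint arms whose colors, in cyclic order, form $\sigma$. Let $\Theta(\rho,R)$ be the average of the largest and the smallest winding angle of an arm. Disjoint crossings have the same winding up to a bounded error. So when both colors occur, every arm has winding $\Theta(\rho,R)+O(1)$.

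\begin{Theorem}\label{thm2}
Let $\sigma$ be a sequence of $K\ge2$ colors, not all equal. Fix $\rho>0$ such that $\A_\sigma(\rho,R)$ is nonempty for all large $R$. As $R\to\infty$, the conditional law of $\Theta(\rho,R)/\sqrt{\log R}$ given $\A_\sigma(\rho,R)$ converges to the centered normal law of variance $6/K^2$, and
$$\Var[\Theta(\rho,R)\,|\,\A_\sigma(\rho,R)]=\Big(\frac6{K^2}+o(1)\Big)\log R .$$
\end{Theorem}

This is (\ref{WW}) for $\kappa=6$, since $k$ interfaces with $j$ non-touching pairs amount to $k+j$ arms. The constant is $2/3$ on the external perimeter of a cluster and $3/8$ at a pivotal point.

\begin{Remark}
(i) By (\ref{laplace}) and the G\"artner--Ellis theorem, $\theta_r/\log(1/r)$ satisfies, given $E_r$, a large deviation principle with speed $\log(1/r)$ and rate function $\lambda\mapsto K^2\lambda^2/(2\kappa)$.

(ii) Theorem \ref{thm1} treats even $k$, which is the case of curves passing by a point. An odd $k$ requires a curve that ends at the point, and we do not treat it. Nor do we treat lattice models other than percolation.
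\end{Remark}

Our approach comes from Zhan's work \cite{Z} on the two-curve Green's function. There two commuting curves are grown at the same time, at speeds for which the conformal radius is $e^{-t}$ and the harmonic measures between two boundary points stay fixed. This gives a diffusion whose transition density can be found with orthogonal polynomials. Zhan also suggests a version with more curves as a route to further Green's functions.

We grow all $k$ strands, and place one boundary point, called a \emph{spectator}, in each gap. If the harmonic measures between the spectators stay fixed, then their conformal images rotate rigidly. This rotation is factored out in \cite{Z}; for us it is the winding. After a Girsanov transform, it equals $\sqrt\kappa/K$ times a Brownian motion, plus a bounded term. The relative positions of the tips mix exponentially fast, so the Girsanov weight does not affect the limit law. A difficulty absent from \cite{Z} is that for $\kappa>4$ the growing strands touch each other and swallow spectators. We deal with it by defining the time curve through harmonic measures of sets, and by restarting it.

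Section \ref{sec-prel} collects the results that we quote. Section \ref{sec-ens} describes the joint growth of $k$ strands. We construct the time curve in Section \ref{sec-curve} and study the resulting diffusion in Section \ref{sec-dens}. Both theorems are proved in Section \ref{sec-proofs}.

\section{Preliminary}\label{sec-prel}
\subsection{Loewner equations and $N$-SLE}
As in \cite{Z}, we write $\sin_2x=\sin(x/2)$ and $\cot_2x=\cot(x/2)$. We will often use
\begin{equation}\label{cot}
\cot_2x\cot_2y+1=\cot_2(x-y)(\cot_2y-\cot_2x),\qquad \cot_2'=-\tfrac12(1+\cot_2^2).
\end{equation}
The radial Loewner maps $g_t$ driven by $\ha w$ have lifts $\til g_t$ with $e^{i\til g_t(z)}=g_t(e^{iz})$ and $\pa_t\til g_t=\cot_2(\til g_t-\ha w(t))$.

If $\kappa\le4$, then (b) a.s.\ follows from (a), so in that case we take $J=\emptyset$. Let $b=\frac{6-\kappa}{2\kappa}$, $\til b=\frac{(6-\kappa)(\kappa-2)}{8\kappa}$, and
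$$\mathcal D_j=\frac\kappa2\pa_{w_j}^2+\sum_{i\ne j}\big(\cot_2(w_i-w_j)\pa_{w_i}+b\cot_2'(w_i-w_j)\big)+\sum_{l\in J}\cot_2(v_l-w_j)\pa_{v_l}.$$
We use the following facts, valid for $\kappa\in(0,8)$.
\begin{itemize}
\item[(S1)] Chordal SLE$_\kappa$ is reversible (\cite{Zrev,MS3}). For every link pattern, the $N$-SLE$_\kappa$ exists and is unique (\cite{BPW,AHSY,Zmult}). So if one strand is run up to a stopping time before it hits another marked point or separates one from $0$, then the rest is an $N$-SLE$_\kappa$ in the remaining domain.
\item[(S2)] There is a positive smooth function $Z(w_1,\dots,w_k)$, invariant under common translations, with $\mathcal D_jZ=\til bZ$ for all $j$. Until $\eta_j$ hits another marked point or separates one from $0$, it is a radial Loewner curve with $d\ha w=\sqrt\kappa\,dB+\kappa\,\pa_j\log Z\,dt$. Here $Z$ is evaluated at $\ha w(t)$ and $\til g_t(w_i)$, $i\ne j$. This $Z$ is the pure partition function (\cite{PW,AHSY,FLPW}) in radial coordinates (\cite{SW}).
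\item[(S3)] A chordal SLE$_\kappa$ in $\{0<\Imm z<1\}$ from $-\infty$ to $+\infty$ comes within $\eps$ of a given finite boundary point with probability at most $C\eps^{8/\kappa-1}$ (\cite{AK}).
\end{itemize}

\subsection{Multi-parameter stochastic processes}
Order $[0,\infty)^k$ coordinatewise. Given a filtration $(\F_{\ulin t})$, a random point $\ulin T$ is a stopping time if $\{\ulin T\le\ulin t\}\in\F_{\ulin t}$ for all $\ulin t$. For a continuous martingale $M$ and bounded stopping times $\ulin S\le\ulin T$, we have $\EE[M_{\ulin T}|\F_{\ulin S}]=M_{\ulin S}$. This is proved in \cite[Section 2.3]{Z} for two parameters, by a dyadic approximation that works for any number of them.

\subsection{Wright--Fisher diffusions}
Let $\vartheta_1,\dots,\vartheta_k>0$ have sum $|\vartheta|$. The Wright--Fisher diffusion on the simplex $\{\mu_l\ge0,\sum\mu_l=1\}$ has generator
$$\frac12\sum_{l,n}(\delta_{ln}\mu_l-\mu_l\mu_n)\pa_l\pa_n+\frac12\sum_l(\vartheta_l-|\vartheta|\mu_l)\pa_l .$$
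Each coordinate is a one-dimensional diffusion, which does not reach $0$ from a positive value if $\vartheta_l\ge1$. The Dirichlet law with parameters $\vartheta$ is reversible. Its orthogonal polynomials of degree $n$ are eigenfunctions with eigenvalue $-n(n-1+|\vartheta|)/2$ (\cite{Gri}).

A normalized polynomial of degree $n$ is bounded by $C^{n+1}$ on the simplex, as one sees by expanding it in Legendre polynomials on an interior cube. So the eigenfunction expansion of the transition density $p^{\rm WF}_t$, taken relative to the Dirichlet law, converges uniformly. For every $t_1>0$ it gives
\begin{equation}\label{WF}
\sup_{\mu,\mu'}|p^{\rm WF}_t(\mu,\mu')-1|\le Ce^{-ct},\qquad t\ge t_1 .
\end{equation}

\subsection{Arm events}
Fix a polychromatic $\sigma$ of length $K$. Write $\A=\A_\sigma$ and $\pi_\sigma(\rho,R)=\PP[\A(\rho,R)]$. Inner radii are always large enough for the event to be possible. We use the following results from \cite{Kes} and \cite[Section 4]{Nol}, stated here for round annuli.
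\begin{itemize}
\item[(P1)] $\pi_\sigma(\rho,2\rho)\asymp1$, and $\pi_\sigma(\rho,R)\asymp\pi_\sigma(\rho,y)\pi_\sigma(y,R)$ for $\rho\le y\le R$.
\item[(P2)] Call arms \emph{$\delta$-separated} on a boundary circle of radius $y$ if their endpoints there are $\delta y$ apart and each carries a fence at that scale. A fence is a short extension of the arm past the circle, by which it can be prolonged. For every $\eps>0$ there is $\delta>0$ with the following property. For large $y$, there is an event $\mathcal S_y$ of probability at least $1-\eps$, depending only on $A(y/2,2y)$, on which arms realizing $\A(y,R)$, $R\ge2y$, can be chosen $\delta$-separated at radius $y$ whenever they exist.
\item[(P3)] Requiring the arms to be separated and to land on prescribed disjoint arcs changes $\pi_\sigma(\rho,R)$, $R\ge2\rho$, by a bounded factor. Separated arms can be joined by RSW paths in disjoint corridors at the cost of a constant factor, by the FKG inequality for locally monotone events under a product measure.
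\end{itemize}

Suppose that $\A(\rho,R)$ occurs. Taking a maximal family of disjoint arms in each crossing cluster gives a largest family of disjoint arms, and its colors contain $\sigma$ as a cyclic subsequence. So Reimer's inequality (\cite{Rei}) and the RSW bound for one arm give
\begin{equation}\label{extra}
\PP[\A(\rho,R),\ A(\rho,R)\text{ has $K+i$ disjoint arms}]\le\big(C(\rho/R)^c\big)^i\pi_\sigma(\rho,R),\qquad i\ge1.
\end{equation}

We also need the scaling limit (\cite{Smi,CN,Kar,BPW}).
\begin{itemize}
\item[(P4)] Color $2N$ boundary arcs of a disc alternately black and white. As the mesh tends to $0$, the $N$ interfaces converge jointly in law as curves. Given its link pattern, the limit is an $N$-SLE$_6$. Where limiting curves touch each other or the boundary, the lattice curves do so too with probability tending to $1$, by the six-arm and half-plane three-arm estimates (\cite[Section 6]{CN}).
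\end{itemize}

\section{Ensemble of $k$ Radial Loewner Chains}\label{sec-ens}
\subsection{Deterministic ensemble}
Choose pairwise disjoint closed discs centered at the points $e^{iw_j}$, avoiding $0$ and the points $e^{iv_l}$, $l\in J$. Parametrize each $\eta_j$ by its own radial capacity. Let $\ha w_j$ be its driving function and $\zeta_j$ the time at which it reaches the boundary of its disc. The time region is $\mathcal R=\prod_j[0,\zeta_j]$.

For $\ulin t\in\mathcal R$, let $D_{\ulin t}$ be the component of $\D\setminus\bigcup_j\eta_j[0,t_j]$ containing $0$. Let $g_{\ulin t}:D_{\ulin t}\to\D$ be conformal with $g_{\ulin t}(0)=0$ and $g_{\ulin t}'(0)=e^{\mA(\ulin t)}$. The lift of $g_{\ulin t}$ is the lifted Loewner map of $\eta_j$ at time $t_j$, followed by a map $h_j(\ulin t,\cdot)$ that is analytic near $\ha w_j(t_j)$. Let $W_j$, $W_{j,n}$ and $W_{j,S}$ be the value, the $n$-th derivative and the Schwarzian derivative of $h_j$ at $\ha w_j(t_j)$.

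Treating all hulls but one as a single hull, the computations of \cite[Section 3.1]{Z} give, for $i\ne j$,
\begin{gather}
\pa_{t_j}\mA=W_{j,1}^2,\qquad \pa_{t_i}W_j=W_{i,1}^2\cot_2(W_j-W_i),\qquad (\pa_{t_j}h_j)(\ha w_j)=-3W_{j,2},\label{det}\\
\pa_{t_i}\log W_{j,1}=W_{i,1}^2\cot_2'(W_j-W_i),\qquad \pa_{t_i}W_{j,S}=W_{i,1}^2W_{j,1}^2\cot_2'''(W_j-W_i).\label{det2}
\end{gather}
By harmonic measure estimates, the points $e^{iW_j}$ stay a definite distance apart on $\mathcal R$. So $\log W_{j,1}$ and $W_{j,S}$ are bounded there.

\subsection{Local martingales and the Markov property}
Let $\F_{\ulin t}$ be generated by the strands up to $\ulin t\wedge\ulin\zeta$. Let $\PP_B$ be the law under which the $\ha w_j$ are independent Brownian motions of speed $\kappa$. The next lemma is the usual description of commuting SLE curves (\cite{Dub,Z,HL}).

\begin{Lemma}\label{RN}
There is an adapted $C^1$ function $F$ on $\mathcal R$ such that $M=e^FZ(W_1,\dots,W_k)\prod_jW_{j,1}^b$, stopped at $\ulin\zeta$, is a bounded $\PP_B$-martingale. At any stopping time $\ulin T\le\ulin\zeta$, the law of the $N$-SLE$_\kappa$ has density $M(\ulin T)/M(\ulin0)$ with respect to $\PP_B$.
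\end{Lemma}
\begin{proof}
Let $\mathrm c=(3\kappa-8)b$. By \cite[Section 3.2]{Z}, the drift of $dW_{j,1}^b/W_{j,1}^b$ in the variable $t_j$ is $\frac{\rm c}6W_{j,S}-\frac b6(W_{j,1}^2-1)$. Define $F$ by $F(\ulin0)=0$ and
$$\pa_{t_j}F=-\tfrac{\rm c}6W_{j,S}+\tfrac b6(W_{j,1}^2-1)-\til bW_{j,1}^2 .$$
These equations are compatible by (\ref{det},\ref{det2}). It\^o's formula and $\mathcal D_jZ=\til bZ$ show that $M$ is a local martingale in each variable, with
\begin{equation}\label{dM}
dM/M=\big(bW_{j,2}/W_{j,1}+W_{j,1}\pa_j\log Z\big)\,d\ha w_j .
\end{equation}
Since $M$ is bounded, it is a martingale. Weight $\PP_B$ by $M(\ulin\zeta)/M(\ulin0)$ and grow the strands one after another. By Girsanov's theorem each has the conditional law given by (S1) and (S2). Optional stopping finishes the proof.
\end{proof}

\begin{Lemma}\label{Markov}
Let $\ulin T\le\ulin\zeta$ be a stopping time. Given $\F_{\ulin T}$, the unexplored parts of the curves form an $N$-SLE$_\kappa$ in $D_{\ulin T}$.
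\end{Lemma}
\begin{proof}
Take a curve with strands $\eta_i,\eta_j$, and condition on the other curves. Then $(T_i,T_j)$ is a stopping time for the two ends of a chordal SLE$_\kappa$. Round it up to a dyadic point and cap it at $(\zeta_i,\zeta_j)$. At the rounded time, the middle part is a chordal SLE$_\kappa$ in the remaining domain, by the domain Markov property and reversibility. The marked domains converge in the Carath\'eodory sense as the rounding is refined, so the same holds at $(T_i,T_j)$. Thus the unexplored parts have the defining property of an $N$-SLE$_\kappa$.
\end{proof}

Let $q_l=\frac\kappa2-2$ for $l\in J$ and $q_l=0$ otherwise, so that $K=\sum_l(1+q_l)$. Define
$$Z^*=\prod_{i<j}|\sin_2(w_i-w_j)|^{\frac2\kappa}\prod_{j,\,l\in J}|\sin_2(w_j-v_l)|^{\frac{2q_l}\kappa}\prod_{l<n}|\sin_2(v_l-v_n)|^{\frac{2q_lq_n}\kappa},\qquad G=\frac{Z^*}Z .$$
When $\eta_j$ alone grows, the tips and the points $v_l$, $l\in J$, move with generator $\mathcal L_jf=Z^{-1}\mathcal D_j(Zf)-\til bf$.

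\begin{Lemma}\label{G}
$\mathcal L_jG=-\alpha G$ for every $j$.
\end{Lemma}
\begin{proof}
List the variables of $Z^*$ other than $w_j$ as $x_p$. Give $x_p$ the charge $e_p=1$ if it is a tip, and $e_p=q_l$ if it is $v_l$. Differentiating and using (\ref{cot}), we get
$$\frac1{Z^*}\Big(\frac\kappa2\pa_{w_j}^2+\sum_p\cot_2(x_p-w_j)\pa_{x_p}\Big)Z^*
=-\sum_p\Big(\frac{e_p^2+2e_p}\kappa-\frac{e_p}2\Big)\cot_2'(x_p-w_j)-\frac{K^2-1}{2\kappa}.$$
The coefficient in parentheses on the right is $b$ for $e_p=1$, and $0$ for $e_p=q_l$. Hence $\mathcal D_jZ^*=-\frac{K^2-1}{2\kappa}Z^*$. Finally, $\til b+\frac{K^2-1}{2\kappa}=\alpha$.
\end{proof}

\section{A Balanced Time Curve}\label{sec-curve}
From now on we allow $v_j\le w_j\le v_{j+1}$. For $\ulin t\in\mathcal R$, the $j$-th \emph{territory} is the union of $\eta_j[0,t_j]\cap\D$ and the arc $\{e^{ix}:v_j\le x\le v_{j+1}\}$. Its image under $g_{\ulin t}$ is an arc with continuous lifted endpoints $V_j\le W_j\le V_{j+1}$. We call the $V_l$ spectators. If a strand swallows $e^{iv_l}$, then $V_l$ becomes the image of its extreme landing point on that side.

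Let $H_j(\ulin t)=(V_{j+1}-V_j)/2\pi$ be the harmonic measure of the $j$-th territory in $D_{\ulin t}$ from $0$. We have $\sum_jH_j=1$. For $i\ne j$, the maximum principle shows that $H_j$ decreases in $t_i$, strictly as long as it is positive. Call $\ulin t$ \emph{balanced} if $H_j(\ulin t)=H_j(\ulin0)$ for all $j$.

\begin{Lemma}\label{curve}
The balanced points form an increasing Lipschitz curve $\ulin u:[0,S]\to\mathcal R$ with $\mA(\ulin u(t))=t$, and $u_j(S)=\zeta_j$ for some $j$.
\end{Lemma}
\begin{proof}
Let $\ulin t,\ulin t'$ be balanced, and suppose that $I=\{i:t_i'>t_i\}$ is neither empty nor everything. The sum $\sum_{j\notin I}H_j=1-\sum_{i\in I}H_i$ decreases strictly from $\ulin t$ to $\ulin t\vee\ulin t'$. It does not increase from $\ulin t\vee\ulin t'$ to $\ulin t'$. This is a contradiction, so distinct balanced points are strictly ordered.

Let $\ulin s$ be balanced, with $s_j<\zeta_j$ for all $j$. For small $\eps>0$, radial projection from $\ulin s$ identifies $\{\ulin t\ge\ulin s:\mA(\ulin t)=\mA(\ulin s)+\eps\}$ with a simplex. On the face where only the coordinates in $I$ have moved, $\sum_{i\in I}H_i\ge\sum_{i\in I}H_i(\ulin0)$. So this face is covered by the closed sets $\{H_i\ge H_i(\ulin0)\}$, $i\in I$. By the Knaster--Kuratowski--Mazurkiewicz lemma, all $k$ sets have a common point. That point is balanced, because $\sum H_j=1$.

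The balanced set is closed, so it continues until some coordinate reaches $\zeta_j$. It is Lipschitz because $\pa_{t_j}\mA$ is bounded below.
\end{proof}

The part of the curve in a box $[\ulin0,\ulin s]$ is determined by the strands up to $\ulin s$. So each $\ulin u(t\wedge S)$ is a stopping time, and so is the value of $\ulin u$ at each of the hitting times used below. Along the curve the spectators rotate rigidly. We write
$$V_l(t)=v_l+\phi_t,\qquad X_t=(W_j(t)-\phi_t)_{1\le j\le k},\qquad \Sigma_t=\frac12\sum_j(W_j(t)-V_j(t))\in[0,\pi].$$
For $x\in\prod_j[v_j,v_{j+1}]$, let $d(x)$ be the least of the numbers $\Sigma$, $\pi-\Sigma$, $|e^{ix_i}-e^{ix_j}|$ for $i\ne j$, and $|e^{ix_j}-e^{iv_l}|$ for $l\in J$. Let $\X=\{d>0\}$. For $x\in\X$, let $\PP_x$ be the law of the $N$-SLE$_\kappa$ with marked points $e^{ix_j}$ and our fixed link pattern.

We now prolong the curve. Start from $x\in\X$ with discs of radius $d(x)/10$. At time $S$, map the remaining domain to $\D$ and repeat the construction with the current tips and spectators. Continue in this way, adding up times and rotations. Let $T_n$ be the first time that $d(X_t)\le1/n$, and stop at $T=\lim T_n$.

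The restarts cannot accumulate at a finite time before $T$. Indeed, the curves are continuous, so the pieces added in successive steps would have diameters tending to $0$. By Beurling's estimate the same would hold for their conformal images, which forces $d(X_t)\to0$ along the restart times.

Let $g_t:D_t\to\D$ be the normalized map at time $t<T$, so that $g_t'(0)=e^t$. Let $(\G_t)$ be the filtration of the explored pieces. By Lemma \ref{Markov}, the unexplored parts at time $t\wedge T_n$ form an $N$-SLE$_\kappa$.

To describe the speeds, put $Q(z)=\prod_j\sin_2(z-W_j)/\prod_l\sin_2(z-V_l)$. This function is $2\pi$-periodic, and tends to $e^{\pm i\Sigma}$ as $z\to\pm i\infty$. Partial fractions give
\begin{equation}\label{Q}
Q(z)=\cos\Sigma-\sum_ly_l\cot_2(z-V_l),\qquad \frac1{Q(z)\sin\Sigma}=\cot\Sigma+\sum_ja_j\cot_2(z-W_j),
\end{equation}
where
$$y_l=-\frac{\prod_j\sin_2(V_l-W_j)}{\prod_{n\ne l}\sin_2(V_l-V_n)},\qquad a_j=\frac{\prod_l\sin_2(W_j-V_l)}{\sin\Sigma\,\prod_{i\ne j}\sin_2(W_j-W_i)} .$$
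These are smooth functions on $\X$. They are nonnegative by interlacing, and $\sum y_l=\sin\Sigma$, $\sum a_j=1$.

\begin{Lemma}\label{SDE}
Under $\PP_x$, for $t<T$, we have $d\phi=-\cot\Sigma\,dt$ and
\begin{equation}\label{dW}
dW_j=dM_j+\Big(\kappa a_j\,\pa_j\log Z+\sum_{i\ne j}a_i\cot_2(W_j-W_i)\Big)dt,
\end{equation}
where the $M_j$ are continuous local martingales with $d\langle M_i,M_j\rangle=\kappa a_j\delta_{ij}\,dt$.
\end{Lemma}
\begin{proof}
It suffices to consider one step of the construction. Put $\til a_j=W_{j,1}^2u_j'$. Then $\til a_j\ge0$ and $\sum\til a_j=1$ by (\ref{det}). Under $\PP_B$, apply optional stopping to $\ha w_j$, $\ha w_j^2-\kappa t_j$ and $\ha w_i\ha w_j$, $i\ne j$. This shows that the $\ha w_j\circ u_j$ are orthogonal martingales with brackets $\kappa u_j$. By It\^o's formula and (\ref{det}),
$$dW_j=W_{j,1}\,d(\ha w_j\circ u_j)+\Big(\frac\kappa2-3\Big)W_{j,2}\,du_j+\sum_{i\ne j}\til a_i\cot_2(W_j-W_i)\,dt .$$
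The process $M\circ\ulin u$ is a martingale, and its stochastic logarithm is the sum over $j$ of the terms (\ref{dM}). Since $\kappa b=3-\frac\kappa2$, Girsanov's theorem gives (\ref{dW}) with $\til a$ in place of $a$.

It remains to identify $\til a$ and $\phi'$. Call a spectator free if it is not at a tip. If none is free, then all tips are at the left ends of their arcs or all are at the right ends, so $\Sigma\in\{0,\pi\}$. Thus before $T$ some spectator is free. A free spectator follows the Loewner flow. So $\phi$ is locally Lipschitz, and for almost every $t$ the function
$$P(z)=\sum_j\til a_j\cot_2(z-W_j)-\phi'$$
vanishes at all free spectators.

The occupation time formula for the semimartingale $W_j-\phi$ shows that $\til a_j=0$ at almost every time at which $W_j$ is at a spectator. Hence $PQ$ has no poles. It is bounded, so it is constant. Its limits at $\pm i\infty$ are $(\mp i-\phi')e^{\pm i\Sigma}$. Equating them gives $\phi'=-\cot\Sigma$ and $PQ=1/\sin\Sigma$. Now (\ref{Q}) gives $\til a=a$.
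\end{proof}

\section{Transition Density}\label{sec-dens}
By Lemma \ref{SDE}, the tips and the spectators $V_l$, $l\in J$, move with generator $\sum_ja_j\mathcal L_j$. So $e^{\alpha t}G(X_t)$ is a local martingale, by Lemma \ref{G}. Define a law $\PP_x^*$ on paths with a lifetime by giving it the density $e^{\alpha(t\wedge T_n)}G(X_{t\wedge T_n})/G(x)$ up to time $t\wedge T_n$, for all $t$ and $n$. Under $\PP_x^*$, equation (\ref{dW}) holds with $Z^*$ in place of $Z$:
\begin{equation}\label{dW*}
dW_j=dM_j^*+\Big(\sum_{i\ne j}(a_i+a_j)\cot_2(W_j-W_i)+a_j\sum_{l\in J}q_l\cot_2(W_j-V_l)\Big)dt .
\end{equation}

Let $\mu_l=y_l/\sin\Sigma$. The pair $(\Sigma,\mu)$ determines $Q$, and hence $X$. Passing from interlacing zeros to residues is the change of variables in Anderson's proof of Selberg's formula (\cite{And}).

\begin{Lemma}\label{skew}
Under $\PP_x^*$ there is a standard Brownian motion $B$ such that, for $t<T$,
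\begin{equation}\label{phi}
d\Sigma=\frac{\sqrt\kappa}2\,dB+\frac K2\cot\Sigma\,dt,\qquad K\phi_t=\sqrt\kappa\,B_t-2(\Sigma_t-\Sigma_0).
\end{equation}
Moreover, $\langle\mu_l,B\rangle=0$. In the clock $\xi_t=\frac\kappa4\int_0^t\sin^{-2}\Sigma_s\,ds$, the process $\mu$ is a Wright--Fisher diffusion with parameters $\vartheta_l=4(1+q_l)/\kappa$.
\end{Lemma}
\begin{proof}
We compute drifts and brackets at states where no tip is at a spectator. They extend to $\X$ by continuity. Put $c_{jl}=\cot_2(W_j-V_l)$. Then
\begin{equation}\label{ident}
\sum_ja_jc_{jl}=\cot\Sigma,\qquad \sum_ja_j(c_{jl}c_{jn}+1)=\frac{\delta_{ln}}{y_l\sin\Sigma}.
\end{equation}
The first identity is the second formula of (\ref{Q}) at $z=V_l$. The case $l=n$ of the second is the derivative of that formula at $V_l$. The case $l\ne n$ follows from (\ref{cot}) and the first identity.

Sum (\ref{dW*}) over $j$. The pair terms cancel, and $\sum M_j^*=\sqrt\kappa B$ because $\sum a_j=1$. So $d\sum W_j=\sqrt\kappa\,dB+(K-k)\cot\Sigma\,dt$. Together with $d\phi=-\cot\Sigma\,dt$, this gives (\ref{phi}).

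Next, $y_l$ is a constant times $\prod_j\sin_2(W_j-V_l)$. So $dy_l/y_l=\frac12\sum_jc_{jl}\,d(W_j-\phi)-\frac\kappa8dt$. By (\ref{cot}) and (\ref{ident}),
$$\sum_jc_{jl}\sum_{i\ne j}(a_i+a_j)\cot_2(W_j-W_i)=-\sum_ja_j\sum_{i\ne j}(c_{il}c_{jl}+1)=\frac1{y_l\sin\Sigma}-k-\cot\Sigma\sum_ic_{il}.$$
The last term cancels the contribution of $-d\phi$. Using (\ref{ident}) for the remaining terms, we find that $y_l$ has drift $\frac{1+q_l}{2\sin\Sigma}-(\frac K2+\frac\kappa8)y_l$, and
$$d\langle y_l,y_n\rangle=\frac\kappa4\Big(\frac{\delta_{ln}y_l}{\sin\Sigma}-y_ly_n\Big)dt,\qquad d\langle y_l,\Sigma\rangle=\frac\kappa4y_l\cot\Sigma\,dt .$$
Dividing by $\sin\Sigma=\sum y_l$, we get $\langle\mu_l,\Sigma\rangle=0$ and $d\langle\mu_l,\mu_n\rangle=(\delta_{ln}\mu_l-\mu_l\mu_n)\,d\xi$. The drift of $\mu_l$ is $(1+q_l-K\mu_l)/(2\sin^2\Sigma)$, as required.
\end{proof}

\begin{Lemma}\label{life}
$\PP^*_x$-a.s.\ $T=\infty$.
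\end{Lemma}
\begin{proof}
By (\ref{phi}), $(\frac{1-\cos\Sigma}2,\frac{1+\cos\Sigma}2)$ is a Wright--Fisher diffusion run at speed $\kappa/4$, with both parameters equal to $\frac{2K}\kappa+\frac12>1$. So $\Sigma$ does not approach $0$ or $\pi$ in finite time, and $\xi$ stays finite. For $l\in J$ we have $\vartheta_l=2-\frac4\kappa>1$. So $y_l$ does not approach $0$, and no tip approaches $V_l$.

It remains to consider $\gamma=W_l-W_{l-1}$ for $l\notin J$, where $W_0=W_k-2\pi$. When $\gamma$ is small, both tips are near $V_l$. By interlacing they are then far from all other tips and spectators. With $a=a_{l-1}+a_l$, equation (\ref{dW*}) shows that $d\langle\gamma\rangle=\kappa a\,dt$ and that $\gamma$ has drift $4a/\gamma+O(a+\gamma)$. So the drift of $-\log\gamma$ is
$$-\Big(4-\frac\kappa2\Big)\frac a{\gamma^2}+O\Big(\frac a\gamma+1\Big),$$
which is bounded above since $\kappa<8$. Take a smooth $f\ge0$ that equals $-\log$ near $0$ and vanishes outside a small neighborhood of $0$. Then $f(\gamma_t)-Ct$ is a local supermartingale. So $\gamma$ does not approach $0$ in finite time.
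\end{proof}

Thus, for every nonnegative functional $Y$ of the path up to time $t$,
\begin{equation}\label{change}
\EE_x[Y;T>t]=G(x)e^{-\alpha t}\,\EE_x^*[Y/G(X_t)].
\end{equation}
Let $\Pi$ be the law of $X$ under which $\Sigma$ and $\mu$ are independent and have their stationary laws.

\begin{Lemma}\label{density}
For $t\ge1$, the law of $X_t$ under $\PP_x^*$ has density $1+O(e^{-ct})$ with respect to $\Pi$, uniformly in $x\in\X$. There is $t_0$ such that, uniformly in $x\in\X$ and $t\ge t_0$,
\begin{equation}\label{survive}
\EE_x^*[1/G(X_t)]\asymp1,\qquad \PP_x[T>t]\asymp G(x)e^{-\alpha t}.
\end{equation}
\end{Lemma}
\begin{proof}
By (\ref{phi}), $\Sigma$ and $\xi$ are adapted to $B$. Let $f$ be a Wright--Fisher eigenpolynomial with eigenvalue $-\lambda$. Then $e^{\lambda\xi_t}f(\mu_t)$ is a local martingale orthogonal to $B$, and hence to every bounded martingale of the filtration of $B$. Stopping when $\xi$ reaches a large value, we get $\EE_x^*[f(\mu_t)\,|\,B_s,s\le t]=e^{-\lambda\xi_t}f(\mu_0)$. So given $B$ up to time $t$, the variable $\mu_t$ has density $p^{\rm WF}_{\xi_t}(\mu_0,\cdot)$. Since $\xi_t\ge\kappa t/4$, the first claim follows from (\ref{WF}), applied once to $\mu$ and once to $\Sigma$.

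Choose $t_0$ such that the density lies in $[\frac12,2]$ for $t\ge t_0$. By (\ref{change}), $1\ge\frac12G(x)e^{-\alpha t_0}\int G^{-1}d\Pi$. So the integral is finite, and (\ref{survive}) follows.
\end{proof}

\section{Proofs of Main Theorems}\label{sec-proofs}
\subsection{Multiple SLE}
We first compare $E_r$ with the survival of the time curve.

\begin{Lemma}\label{events}
There is $C_1$ such that, for all $x\in\X$ and up to $\PP_x$-null sets,
$$\{T>t\}\subset E_r\ \text{ if }C_1e^{-t}\le r<1,\qquad E_r\subset\{T>t\}\ \text{ if }r<e^{-t}/4 .$$
Consequently $p(x,r):=\PP_x[E_r]\asymp G(x)r^\alpha$, uniformly in $x\in\X$ and small $r$.
\end{Lemma}
\begin{proof}
Suppose that $T>t$. Let $d_j$ be the distance from $0$ to the explored part of $\eta_j$. The $j$-th territory lies in the union of this part and $\TT$, and $\pa D_t$ comes within $e^{-t}$ of $0$. By Beurling's estimate, $v_{j+1}-v_j\le C(e^{-t}/d_j)^{1/2}$. So $d_j\le C_1e^{-t}$. By construction, no point $e^{iv_l}$, $l\in J$, has been hit or cut off from $0$. This proves the first inclusion.

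Now let $r<e^{-t}/4$. By Koebe's $1/4$ theorem, no strand has reached $B_r$ at time $\tau=t\wedge T_n$. From that time on, grow the strands one after another until each hits $B_r$. Abort if the growing strand hits, or separates from $0$, another tip or a point $e^{iv_l}$, $l\in J$.

On $E_r$ we a.s.\ do not abort. Indeed, a separation before $B_r$ is reached would violate (a) or (b). Moreover, a chordal SLE$_\kappa$ a.s.\ misses a given boundary point other than its endpoints, and a.s.\ enters the interior of $B_r$ if it hits $B_r$.

On $E_r$, let $Y$ be the value of $e^{\alpha\mA}G$ for the configuration of all strands stopped at $B_r$. Put $Y=0$ off $E_r$. Then $Y>0$ a.s.\ on $E_r$, and $Y$ does not depend on $\tau$. By (S1), (S2) and Lemma \ref{G}, $e^{\alpha\mA}G$ is a nonnegative local martingale during each stage. So $\EE_x[Y|\G_\tau]\le e^{\alpha\tau}G(X_\tau)$, and
$$\EE_x[Y;T\le t]\le\EE_x[Y;T_n\le t]\le G(x)\,\PP_x^*[T_n\le t].$$
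The right side tends to $0$ by Lemma \ref{life}. This proves the second inclusion. The last claim follows from (\ref{survive}).
\end{proof}The next lemma controls the winding in the last few scales.

\begin{Lemma}\label{tail}
Let $\rho\in(0,1)$ and $\lambda>0$. Let $U$ be compact and convex with $B_\rho\subset U\subset\D$. Let $\Delta$ be the increment of $\arg\eta_1$ up to the hitting time of $U$. Then
$$\EE[e^{\lambda|\Delta|};\text{all strands hit }U]\le C(\kappa,\rho,\lambda),$$
whatever the marked points are.
\end{Lemma}
\begin{proof}
First let $N\ge2$. Some curve $\gamma$ joins the endpoints of an arc $I\subset\TT$ that contains no other marked point. Condition on the other curves, so that $\gamma$ is a chordal SLE$_\kappa$ in a domain $D'\subset\D$. Suppose that a strand of another curve reaches $U$ with winding $\Delta'$. Every path in $D'$ from $I$ to $U$ has winding within $2\pi$ of $\Delta'$, and so has length at least $\rho(|\Delta'|-2\pi)$. Also $|\Delta-\Delta'|\le2\pi$. So it suffices to bound by $Ce^{-cL^2}$ the probability that $\gamma$ contains a point at path distance at least $L$ from $I$ in $D'$.

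Let $f$ map the strip of (S3) onto $D'$, with the top line going to $I$. The area of $D'$ is at most $\pi$. By the length--area inequality and Koebe's distortion theorem, the image of the middle line is within bounded path distance of $I$.

Tile each half of the strip by Whitney squares, with side $2^{-i-1}$ at level $i\ge1$. Let $e(\mathsf Q)$ be the area of $f(\mathsf Q)$. The vertical segment from the middle line to a point $z$ passes through squares $\mathsf Q_1,\mathsf Q_2,\dots$, and its image has length at most $C\sum_i\sqrt{e(\mathsf Q_i)}$. The first $n$ terms of this sum add up to at most $\sqrt{\pi n}$. So if $f(z)$ is at path distance at least $L$ from $I$, with $L$ large, then $e(\mathsf Q_i)\ge i^{-4}$ for some $i\ge cL^2$. There are at most $\pi i^4$ such squares at level $i$, and $z$ lies within $C2^{-i}$ of a boundary point determined by the square. By (S3), the probability in question is at most
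$$C\sum_{i\ge cL^2}i^42^{-i(8/\kappa-1)}\le C'e^{-c'L^2}.$$

Now let $N=1$. Then $\eta_1$ is a radial SLE$_\kappa(\kappa-6)$ with force point $V$. The difference $Y=\ha w-V$, taken in $(0,2\pi)$, satisfies $dY=\sqrt\kappa\,dB+\frac{\kappa-4}2\cot_2Y\,dt$, and $dV=-\cot_2Y\,dt$. Let $f=\sin_2^\beta$ with $0<\beta<\min\{1,\frac8\kappa-1\}$. The drift of $f(Y)$ is at most $-cf(Y)\cot_2^2Y$, and $f|\cot_2|\to\infty$ at $0$ and $2\pi$. So for some $C_\lambda$,
$$(1+f(Y_t))\exp\Big(\lambda\int_0^t|\cot_2Y_s|\,ds-C_\lambda t\Big)$$
is a supermartingale. The hitting time $\tau$ of $U$ is at most $\log(1/\rho)$. This bounds the exponential moments of $\ha w(\tau)-\ha w(0)$.

This quantity differs from $\Delta$ by the increment of $\arg(g_\tau(z)/z)$ along the segment from $0$ to $\eta_1(\tau)$. By Beurling's estimate, a final piece of the segment, of small length depending on $\rho$, has an image of diameter less than $1/2$. By convexity, the rest of the segment has bounded hyperbolic length. So the increment is bounded.
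\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix a small $\eps>0$ and let $t=\log(\eps/r)$. Constants may depend on $\eps$. On $\{T>t\}$, Koebe's theorems show that $U=g_t(B_r)$ is convex and that $B_{\eps_-}\subset U\subset B_{\eps_+}$, where $\eps_\pm=\eps\pm C\eps^2$ with an absolute $C$. By Lemmas \ref{Markov} and \ref{events}, $E_r\subset\{T>t\}$, and on $\{T>t\}$,
\begin{equation}\label{sandwich}
cG(X_t)\le p(X_t,\eps_-)\le\PP[E_r|\G_t]\le p(X_t,\eps_+)\le CG(X_t).
\end{equation}
Let $\Delta$ be the winding of the $g_t$-image of the rest of $\eta_1$ until it hits $U$. The lift of this image starts at $W_1(t)$, and $\arg(g_t(z)/z)$ is bounded on $B_r$. So on $E_r$,
\begin{equation}\label{theta}
\theta_r=\phi_t+\Delta+O(1).
\end{equation}

We first prove (\ref{laplace}). By Lemma \ref{tail} and the Cauchy--Schwarz inequality,
$$c\,\PP[E_r|\G_t]^2\le\EE[e^{s\Delta};E_r|\G_t]\le C\,\PP[E_r|\G_t]^{1/2}.$$
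Combining this with (\ref{change},\ref{sandwich},\ref{theta}), we get
$$c\,\EE^*[e^{s\phi_t}G(X_t)]\le e^{\alpha t}\,\EE[e^{s\theta_r};E_r]\le C\,\EE^*[e^{s\phi_t}G(X_t)^{-1/2}].$$
By (\ref{phi}) we may replace $s\phi_t$ by $s'B_t$, where $s'=s\sqrt\kappa/K$. Condition on the path up to time $t-t_0$. Then $B_t-B_{t-t_0}$ is normal, and $1/G(X_t)$ has bounded mean by (\ref{survive}). Apply Jensen's inequality on the left and the Cauchy--Schwarz inequality on the right. They bound the left side below, and the right side above, by constant multiples of
$$\EE^*[e^{s'B_{t-t_0}}]\asymp e^{\kappa s^2t/(2K^2)}.$$
This proves (\ref{laplace}).

Next, let $f\ge0$ be bounded and Lipschitz, and let $\bar f$ be its mean under the centered normal law of variance $\kappa/K^2$. By (\ref{change},\ref{sandwich}), $e^{\alpha t}G(X_0)^{-1}\EE[f(\phi_t/\sqrt t);E_r]$ lies between the two numbers
$$\EE^*\big[f(\phi_t/\sqrt t)\,p(X_t,\eps_\pm)/G(X_t)\big].$$
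The functions $p(\cdot,\eps_\pm)/G$ are bounded. Replacing $\phi_t$ by $\frac{\sqrt\kappa}KB_{t-\sqrt t}$ makes an error $o(1)$. Conditioning at time $t-\sqrt t$ and using Lemma \ref{density}, we see that the two numbers converge to $\bar f\,\bar p(\eps_\pm)$, where $\bar p(\rho)=\int p(\cdot,\rho)G^{-1}d\Pi$.

So every limit point of $\EE[f(\phi_t/\sqrt t)|E_r]$ is within a factor $\bar p(\eps_+)/\bar p(\eps_-)$ of $\bar f$. Lemma \ref{tail} and $\PP[T>t]\le C\PP[E_r]$ show that $\Delta$ is tight given $E_r$. Hence $\EE[f(\theta_r/\sqrt{\log(1/r)})|E_r]$ has the same limit points, and these do not depend on $\eps$.

The function $\bar p$ is nondecreasing, and $\bar p(\rho)\asymp\rho^\alpha$. The interval $[\rho,2\rho]$ contains on the order of $1/\rho$ disjoint intervals of the form $[\eps_-,\eps_+]$. So we can choose $\eps$ with $\bar p(\eps_+)/\bar p(\eps_-)$ arbitrarily close to $1$. This proves the convergence in law. Finally, (\ref{laplace}) with $s=0$ and $s=\pm(\log(1/r))^{-1/2}$ gives uniform exponential moments, so all moments converge.
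\end{proof}

\subsection{Percolation}
Let $\nu_{\rho,R}=\PP[\,\cdot\,|\A(\rho,R)]$. To pass to the lattice, we show that distant scales are nearly independent under $\nu_{\rho,R}$. Related coupling results appear in \cite{DSap,GPS,Yao1,DGLZ}. We include a proof of the form that we need.

Call an annulus \emph{tight} if it has arms with colors $\sigma$, but does not have $K+1$ disjoint arms.

\begin{Lemma}\label{splice}
Let $\rho\le\rho_1<\rho_2\le R$. If $A(\rho_1,\rho_2)$ is tight and both $\A(\rho,\rho_2)$ and $\A(\rho_1,R)$ occur, then $\A(\rho,R)$ occurs. Its arms may be taken to end where any given arms for $\A(\rho_1,R)$ end.
\end{Lemma}
\begin{proof}
By Menger's theorem, some set of $K$ sites meets every arm of $A(\rho_1,\rho_2)$. Each arm of the two given families contains exactly one of these sites. Follow the first family up to these sites, and the second family afterwards. The resulting paths are disjoint, since an intersection would produce an arm of $A(\rho_1,\rho_2)$ that avoids the $K$ sites.
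\end{proof}

\begin{Lemma}\label{mix}
Let $\rho\le\rho_1<\rho_2\le R$ and $\nu=\nu_{\rho,R}$. If the event $\mathcal B$ depends only on $\Lambda_{\rho_1}$, and $\mathcal B'$ only on the complement of $\Lambda_{\rho_2}$, then
$$|\nu[\mathcal B\cap\mathcal B']-\nu[\mathcal B]\nu[\mathcal B']|\le C(\rho_1/\rho_2)^c .$$
\end{Lemma}
\begin{proof}
Let $\omega,\omega'$ be independent samples of $\nu$. For a constant $M$ to be chosen, take large radii $x_1>\dots>x_m$ such that the annuli $A(x_i/M,2Mx_i)$ are disjoint and lie in $A(\rho_1,\rho_2)$. We can arrange $m\ge c\log(\rho_2/\rho_1)-C$.

Exchanging $\omega$ and $\omega'$ in $\Lambda_x$ gives two more colorings. Call $x$ a \emph{junction} if all four colorings belong to $\A(x/M,Mx)$, and $A(x/M,x)$ and $A(x,Mx)$ are tight in both $\omega$ and $\omega'$. By two applications of Lemma \ref{splice}, all four colorings then belong to $\A(\rho,R)$. Exchanging at the outermost junction among the $x_i$ is therefore a measure-preserving involution on the event that a junction exists. It turns ${\bf 1}_{\mathcal B}(\omega){\bf 1}_{\mathcal B'}(\omega)$ into ${\bf 1}_{\mathcal B}(\omega'){\bf 1}_{\mathcal B'}(\omega)$. So it suffices to show that the probability of having no junction is $O(e^{-cm})$.

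Say that a coloring is \emph{ready} at $y$ if the event $\mathcal S_y$ of (P2) has $\PP$-conditional probability at least $1/2$, given the colors outside $\Lambda_y$. This depends only on $A(y,2y)$, and fails with $\PP$-probability at most $2\eps$. By (P1), the $\nu$-probability of failing at $n$ given radii among the $Mx_i$ is at most $(C\eps)^n$, where $C$ does not depend on $\eps$ or $M$. Fix $\eps$ so small that $2(C\eps)^{1/4}\le1/2$. Outside an event of probability at most $2^{1-m}$, both samples are then ready at half or more of these radii.

Let $x=x_i$ and $y=Mx$. Condition on both samples outside $\Lambda_y$, and suppose that both are ready at $y$. For the moment, color $\Lambda_y$ according to the product measure. By (P1)--(P3), with probability at least $c\,\pi_\sigma(2x,y)$ the arms of $\omega$ extend to radius $2x$, where they are separated and land on prescribed arcs. Independently, with probability at least $c\,\pi_\sigma(\rho,x/2)$, there are separated arms across $A(\rho,x/2)$ that land on the corresponding arcs. The same holds for $\omega'$.

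Now require that RSW paths join these arms, in $K$ disjoint corridors of $A(x/2,2x)$, in all four colorings. In each corridor the four requirements are monotone in the same direction. So by (P3) they cost only a constant factor. Thus all four colorings belong to $\A(\rho,R)$ with probability at least $c_1\pi_\sigma(\rho,y)^2$, where $c_1$ does not depend on $M$.

By (\ref{extra}) and (P1), the part of this event on which tightness fails has probability at most $CM^{-c}\pi_\sigma(\rho,y)^2$. Choose $M$ with $CM^{-c}\le c_1/2$. The event $\{\omega,\omega'\in\A(\rho,R)\}$ has probability at most $\pi_\sigma(\rho,y)^2$. So under $\nu\otimes\nu$, the conditional probability that $x$ is a junction is at least $c_1/2$. Revealing the samples from the outside in, we bound the probability of having no junction by $2^{1-m}+(1-c_1/2)^{m/2}$.
\end{proof}

For an interval $I=[a,a']$, write $\Theta(I)=\Theta(e^a,e^{a'})$. Let $\sigma^*$ be the alternating sequence of length $K$ if $K$ is even. If $K$ is odd, let it be the alternating sequence of length $K-1$ with one black term doubled.

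\begin{Lemma}\label{moments}
Let $I\subset[\log\rho,\log R]$ with $|I|\ge2$, and take norms under $\nu_{\rho,R}$.
\begin{itemize}
\item[(i)] $\|\Theta(I)\|_8\le C|I|$. If $I$ is split into intervals $I_1,I_2$, then $\|\Theta(I)-\Theta(I_1)-\Theta(I_2)\|_8\le C$.
\item[(ii)] Let $\sigma=\sigma^*$. Then $\Theta(I)$ has mean $0$, and $\|\Theta(I)\|_4\le C\sqrt{|I|}$. If $I$ is split into $2^i$ intervals $I'$ of equal length $\ell\ge2$, then
\begin{equation}\label{dyadic}
\Big|\|\Theta(I)\|_2-\Big(\sum_{I'}\|\Theta(I')\|_2^2\Big)^{1/2}\Big|\le C\sqrt{|I|/\ell}\,\log\ell .
\end{equation}
\end{itemize}
\end{Lemma}
\begin{proof}
(i) Let $n(y)$ be the largest number of disjoint monochromatic paths of diameter at least $y/4$ in $A(y/4,4y)$. By RSW and the BK inequality, its moments under $\PP$ are bounded uniformly in $y$. By (P1), the restriction of $\nu_{\rho,R}$ to this annulus has bounded density, so the same is true under $\nu_{\rho,R}$. Cutting an arm into quarter turns gives $|\Theta(y,y')|\le C(1+n(y))$ for $y'\le ey$.

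Let $\log y$ be the common endpoint of $I_1$ and $I_2$. Cut a long arm at its first and last passages through radius $y$. The two end pieces have windings $\Theta(I_1)+O(1)$ and $\Theta(I_2)+O(1)$. The middle piece consists of excursions from the circle of radius $y$. Each has bounded winding, because it avoids the end piece on its side. So if the middle piece has winding at least $Cn$ in absolute value, it contains $n$ disjoint subpaths that start at this circle and make a half turn. Then $n(y)\ge n$. This proves the second bound. The first follows by cutting $I$ into unit intervals.

(ii) A reflection preserves $\A_{\sigma^*}$ and changes the sign of $\Theta$, so the mean is $0$. Let $I_1,I_2$ be the halves of $I$. Remove from $I_2$ a piece of length $C\log|I|$ next to $I_1$. By (i), this changes the windings by $O(\log|I|)$ in $L^8$. By Lemma \ref{mix}, part (i) and Davydov's covariance inequality, the mixed moments of order at most $4$ of the two remaining windings factorize up to $O(1)$. Hence
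$$\|\Theta(I)\|_2=\big(\|\Theta(I_1)\|_2^2+\|\Theta(I_2)\|_2^2\big)^{1/2}+O(\log|I|).$$
Iterating with Minkowski's inequality, the total error is at most $C\sum_{h\ge0}(|I|/2^h\ell)^{1/2}\log(2^h\ell)$. This gives (\ref{dyadic}). Taking $\ell\in[2,4)$ gives $\|\Theta(I)\|_2\le C\sqrt{|I|}$. The same factorization now yields
$$\|\Theta(I)\|_4\le2^{1/4}\max_{j=1,2}\|\Theta(I_j)\|_4+C\sqrt{|I|},$$
and the fourth moment bound follows by induction.
\end{proof}

\begin{Lemma}\label{block}
Let $\sigma=\sigma^*$, and take norms under $\nu_{\rho,R}$. Then
$$\lim_{\ell\to\infty}\ \limsup_{a\to\infty}\ \sup_{R\ge e^{a+\ell}}\ \Big|\frac1\ell\|\Theta([a,a+\ell])\|_2^2-\frac6{K^2}\Big|=0 .$$
\end{Lemma}
\begin{proof}
Write $K=k+|J|$ with $k$ even and $|J|\le1$. Color the boundary of $\Lambda_{e^{a+\ell}}$ alternately on $k$ equal arcs. If $|J|=1$, split one black arc at its midpoint. Let $\mathcal E$ be the event that $A(e^a,e^{a+\ell})$ has $K$ disjoint arms that land on these $K$ arcs, with matching colors.

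Each interface is confined between neighboring arms, and its two sides contain arms. So $\mathcal E$ occurs exactly when all $k$ strands reach $\Lambda_{e^a}$ and, if $|J|=1$, the two stopped strands next to the split arc share no black hexagon and do not land beyond its midpoint. By (P4), as $a\to\infty$ this event converges, jointly with the strands, to $E_r$ with $\kappa=6$ and $r=e^{-\ell}$. There are finitely many link patterns. So by Theorem \ref{thm1}, the law of $\Theta([a,a+\ell])/\sqrt\ell$ given $\mathcal E$ tends to the centered normal law of variance $6/K^2$, as $a\to\infty$ and then $\ell\to\infty$.

Let $\nu'=\nu_{e^a,e^{a+\ell}}$ and $h=\ell^{1/4}$. On $A(e^a,e^{a+\ell})$, both $\nu_{\rho,R}$ and $\PP[\,\cdot\,|\mathcal E]$ have bounded densities with respect to $\nu'$, by (P1) and (P3). By (\ref{extra}), the two shells $A(e^a,e^{a+h})$ and $A(e^{a+\ell-h},e^{a+\ell})$ are tight with $\nu'$-probability $1-O(e^{-ch})$.

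When they are tight, Lemma \ref{splice} shows that each density is a bounded constant times $f_1f_2$. Here $f_1,f_2\in[0,1]$ depend only on the inner and the outer shell, respectively. For $\nu_{\rho,R}$, they are
$$f_1=\frac{\PP[\A(\rho,e^{a+h})\,|\,\text{inner shell}]}{\pi_\sigma(\rho,e^a)},\qquad f_2=\frac{\PP[\A(e^{a+\ell-h},R)\,|\,\text{outer shell}]}{\pi_\sigma(e^{a+\ell},R)} .$$
For $\mathcal E$, we have $f_1=1$, and $f_2$ indicates that the outer shell has arms landing as required.

By Lemma \ref{mix} applied to $\nu'$, the law of $\Theta([a+2h,a+\ell-2h])$ is therefore the same under all three measures, up to $O(e^{-ch})$ in total variation. By Lemma \ref{moments}(i), the two ends contribute $O(h)=o(\sqrt\ell)$. So the normal limit also holds under $\nu_{\rho,R}$, uniformly in $R$. The fourth moment bound in Lemma \ref{moments}(ii) gives the convergence of the second moment.
\end{proof}

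\begin{proof}[Proof of Theorem \ref{thm2}]
First let $\sigma=\sigma^*$, and put $n=\log(R/\rho)$. Fix a large $\ell_0$, and apply (\ref{dyadic}) to $[\log\rho,\log R]$ with $\ell\in[\ell_0,2\ell_0)$. Rounding the length of a block to an integer changes its winding by $O(1)$ in $L^2$. So Lemma \ref{block} applies to all but a bounded number of the blocks. Letting $R\to\infty$ and then $\ell_0\to\infty$, we get $\|\Theta(\rho,R)\|_2^2/n\to6/K^2$.

For the limit law, split $[\log\rho,\log R]$ into $\lfloor n^{1/4}\rfloor$ equal blocks separated by gaps of length $\log^2n$. By Lemma \ref{moments}(i), $\Theta(\rho,R)$ differs from the sum of the block windings by $O(n^{1/4}\log^2n)$ in $L^2$. By Lemma \ref{mix}, making the blocks independent changes the characteristic function and the variance of this sum by $o(1)$. Lyapunov's central limit theorem then applies, thanks to the fourth moment bound.

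Now let $\sigma$ be arbitrary, rotated so that it begins with black, white. Call an interface crossing $A(\rho,R)$ \emph{admissible} if it has black on its clockwise side, and the annulus with the hexagons along it removed has disjoint arms of colors $\sigma_3,\dots,\sigma_K$ in counterclockwise order. The event $\A_\sigma(\rho,R)$ occurs exactly when an admissible interface exists. The probability that a given lattice path is an admissible interface is the same for $\sigma$ and $\sigma^*$. This is the color switching argument of \cite{ADA}: reveal the successive arms closest to the path, and flip all unrevealed colors when necessary.

In a tight annulus, the number of admissible interfaces is a constant, namely the number of rotations that preserve $\sigma$. In general it is at most the number of disjoint arms. So by (\ref{extra}), non-tight colorings contribute $O(R^{-c})\pi_\sigma(\rho,R)$ to its mean. It follows that the winding of a uniformly chosen admissible interface has the same conditional law for $\sigma$ and for $\sigma^*$, up to $O(R^{-c})$ in total variation. This winding equals $\Theta(\rho,R)+O(1)$, and its $L^8$ norm is $O(\log R)$ by Lemma \ref{moments}(i). Both conclusions therefore pass from $\sigma^*$ to $\sigma$.
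\end{proof}

\end{document}
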